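# Inverse stability of the persistent homology transform against arbitrary compact sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The persistent homology transform is known to be injective on compact definable subsets of $\mathbb R^d$. We prove that only one of the two shapes needs to be tame, and that inversion is Lipschitz stable in volume. If $K$ is definable and $L$ is any compact set, then equality of the transforms forces $K=L$. Moreover, $\operatorname{vol}(K\triangle L)$ is at most a constant, independent of $L$, times the distance between the transforms. For the integrated distance of Turner, Mukherjee and Boyer, the sharp exponent is $1/d$. We also prove Hausdorff estimates, a sharp estimate for the Euler characteristic transform, and uniqueness of every compact smooth submanifold among all compact sets.

## 1. Introduction

Fix $d\ge2$ and a field $k$. Let $S$ be the unit sphere and $\mathbb B$ the closed unit ball of $\mathbb R^d$. All shapes are nonempty and compact, all balls $B(x,t)$ are closed, and $H^*$ is Čech cohomology over $k$. Put
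$$X_{v,t}=\{y\in X: v\cdot y\le t\}.$$

A *module* is a family of vector spaces $M(t)$, indexed by an interval, with compatible restriction maps $M(t)\to M(s)$ for $s\le t$. Two modules are *$\varepsilon$-interleaved* if there are natural maps $M(t+\varepsilon)\to M'(t)$ and $M'(t+\varepsilon)\to M(t)$ whose composites are restriction maps.

The *persistent homology transform* (PHT) of $X$ records the isomorphism class of $t\mapsto H^q(X_{v,t})$ for each $v\in S$ and each $q$. It records no maps between different directions. Let $\delta_v(K,L)$ be the infimum of those $\varepsilon$ for which the modules of $K$ and $L$ in direction $v$ are $\varepsilon$-interleaved in every degree. Put
$$\delta(K,L)=\sup_{v\in S}\delta_v(K,L).$$
For polyhedra, definable sets and manifolds, $\delta_v$ is the usual bottleneck distance between persistence diagrams, maximized over degrees [CSGO]. The definition above makes sense for all compact sets.

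### Known results

Turner, Mukherjee and Boyer [TMB] proved that the PHT is injective on finite simplicial complexes in $\mathbb R^2$ and $\mathbb R^3$. They asked about higher dimensions and more general compact sets.

Ghrist, Levanger and Mai [GLM] and Curry, Mukherjee and Turner [CMT] proved injectivity in all dimensions on compact sets *definable* in an o-minimal expansion of the real field. They used Schapira's inversion formula [Sch]. Their result already holds for the Euler characteristic transform (ECT), $(v,t)\mapsto\chi(X_{v,t})$. Ji [Ji] treats noncompact definable sets.

Beyond definable sets, Fu's uniqueness theorem [Fu] shows that the ECT determines the normal cycle when one exists, for example for sets of positive reach; see also [PR]. Cohen-Steiner and Commaret [CC] prove related continuity theorems for normal cycles. These injectivity results all assume regularity of **both** shapes.

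The stability theorems of [ACM, MB] go in the forward direction, from shapes to transforms. The Radon transform of sheaves is an isometry for suitable interleaving distances [PS, Ta], but this requires interleavings that are coherent across directions, which persistence diagrams do not supply. For convex bodies the PHT is the support function, and inverse estimates are classical [Vi].

### New results

Call $X$ *$\tau$-regular* if $X\cap B(x,t)$ is acyclic for all $x\in X$ and $0\le t<\tau$. Sets of reach at least $\tau$ have this property [Fe, BLW].

A semialgebraic set has *complexity at most $n$*, where $n\ge2$, if it is a Boolean combination of at most $n$ polynomial inequalities of degree at most $n$. A complex with $n$ simplices has complexity $O_d(n)$.

**Theorem A.** *Let $K\subset\mathbb B$ be compact and definable. There is a constant $C$ such that the following hold for **every** compact $L\subset\mathbb B$.*

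1. *If $\delta(K,L)=0$, then $K=L$.*
2. *$\operatorname{vol}(K\triangle L)\le C\,\delta(K,L)$.*
3. *If $X\in\{K,L\}$ is $\tau$-regular and $X'$ is the other set, then*
$$\min\Big\{\tau,\ \max_{x\in X}\operatorname{dist}(x,X')\Big\}\le C\,\delta(K,L).$$

*The constant can be chosen uniformly for $K$ in a definable family. If $K$ is semialgebraic of complexity at most $n$, one can take $C=n^{A}$, where $A$ depends only on $d$.*

Part (1) contains the PHT injectivity theorems of [TMB, GLM, CMT]. When both sets are regular, part (3) bounds their Hausdorff distance.

**Corollary.** *Parts (2) and (3) also hold with $\delta(K,L)$ replaced by $\big(\int_S\delta_v(K,L)\,dv\big)^{1/d}$. In particular, they hold with the $d$-th root of the integrated Wasserstein distance of [TMB].*

**Theorem B.** *If $K,L\subset\mathbb B$ are both compact and definable, parts (2) and (3) hold with $\delta(K,L)$ replaced by*
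$$\Big(\int_S\int_{\mathbb R}|\chi(K_{v,t})-\chi(L_{v,t})|\,dt\,dv\Big)^{1/d}.$$
*The constant is uniform for $K,L$ in a definable family, and polynomial in their semialgebraic complexity.*

**Theorem C.** *Let $K\subset\mathbb B$ be a compact $C^\infty$ submanifold of any codimension, possibly with boundary, and let $0<\kappa<1$. Then (1)–(3) hold for every compact $L\subset\mathbb B$, with $C\delta$ replaced by $C(K,\kappa)\,\delta^{1-\kappa}$.*

The exponents $1$ and $1/d$ are sharp (Section 8). To my knowledge, both these inverse estimates and uniqueness among all compact sets are new. We do not settle injectivity when both sets are wild.

The main difficulty is that $L$ may have infinitely many bars in every direction, so its ECT need not exist. Section 3 turns the unrelated interleavings in individual directions into interleavings of sheaves on cells of $S$ chosen without reference to $L$. Section 4 carries out Schapira's inversion argument modulo short bars.

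The sheaf viewpoint comes from [CMT, ACM] and the half-space inversion kernel from [GLM]. Removing short bars by taking images of restriction maps is a standard device [CEH, CSGO].

## 2. Preliminaries

We use the following standard tools [Br]: proper base change, the Leray spectral sequence, the Vietoris–Begle theorem, Mayer–Vietoris for compact sets, and $H^*(X,A)=H_c^*(X\setminus A)$ for compact pairs. A compact subset of $\mathbb R^d$ has no cohomology in degrees $\ge d$. *Continuity* means that the cohomology of a decreasing intersection of compact sets is the colimit of their cohomologies.

We also use the *sandwich principle*: if both two-step composites in $V_1\to V_2\to V_3\to V_4$ are bijective, then all three maps are bijective.

### 2.1. Cells

Call a number *controlled* if it is bounded as $K$ varies in a definable family, and is at most $n^{A(d)}$ when $K$ has complexity at most $n$. Call a set *controlled* if, in these two cases respectively, it stays in one definable family or has complexity at most $n^{A(d)}$. The bounds must be independent of auxiliary parameters such as $x$ and $\varepsilon$.

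A fixed first-order formula applied to controlled sets gives a controlled set. So does a union of a controlled number of uniformly controlled sets. Controlled sets admit an adapted cylindrical cell decomposition with a controlled number of controlled cells. For definable families, this is cell decomposition with the parameters placed first [vdD, Ch. 3]. In the semialgebraic case, it is the polynomial complexity of quantifier elimination and cylindrical decomposition in a fixed number of variables [BPR, Ch. 11].

A cell of $\mathbb R^m$ has a *type* in $\{0,1\}^m$, recording at each stage whether it is a graph ($0$) or a band ($1$). Order types lexicographically.

**Lemma 1.**

(a) *In a cell decomposition, the union of the cells of type at most a given type is closed. Each cell is open and closed in the union of the cells of its own type.*

(b) *Let $T\subset\mathbb R^b$ be locally closed. Let $E$ be a closed subset of $\mathbb R^a\times T$ which is a union of cells of a decomposition of $\mathbb R^{a+b}$. Suppose that $\{w:(w,y)\in E\}$ is convex for every $y$. Put*
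$$E(W)=\{y:(w,y)\in E\text{ for some }w\in W\}.$$
*If $W\subset W'$ are nonempty compact convex subsets of one base cell in $\mathbb R^a$, then $H_c^*(E(W'))\to H_c^*(E(W))$ is bijective. The total dimension of these groups is at most the number of cells.*

*Proof.* Part (a) follows by induction on $m$. In the cylinder over a cell, the finitely many graphs are disjoint and closed, and the bands are disjoint and open.

For (b), put $E_W=E\cap(W\times T)$. The projection $E_W\to E(W)$ is proper with nonempty convex fibres, so it induces an isomorphism on $H_c^*$. Each cell over a base cell $D$ is homeomorphic over $D$ to some $D\times\mathbb R^j$. The restriction $H_c^*(W'\times\mathbb R^j)\to H_c^*(W\times\mathbb R^j)$ is an isomorphism of one-dimensional spaces. Now filter $E_W$ and $E_{W'}$ by type, and use the long exact sequences and the five lemma. ∎

### 2.2. Stable modules

Let $J=[J_-,J_+]$ have length $|J|$, and put $J_\lambda=[J_-+\lambda,J_+-\lambda]$. A module on $J$ is *constant* if it is finite-dimensional and all its maps are bijective. It is *$\lambda$-stable* if the maps $M(t)\to M(s)$, for $s,t\in J_\lambda$ with $t-s\ge\lambda$, all have the same finite rank. Define a functor
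$$\operatorname{st}M=\operatorname{im}\big(M(t_1)\to M(t_0)\big),\qquad t_0=J_-+\tfrac25|J|,\quad t_1=J_-+\tfrac35|J|.$$

**Lemma 2.** *Let $|J|\ge10\lambda$.*

(a) *Kernels, images and cokernels of morphisms between $\lambda$-stable modules are $2\lambda$-stable. So are extensions of $\lambda$-stable modules. The functor $\operatorname{st}$ preserves short exact sequences of $\lambda$-stable modules.*

(b) *A module that is $\lambda$-interleaved with a constant module $V$ is $2\lambda$-stable. The interleaving identifies its stable part naturally with $V$.*

*Proof.* If $M$ is $\lambda$-stable and $t\in J_{2\lambda}$, equality of ranks gives
$$M(t)=\operatorname{im}\big(M(t+\lambda)\to M(t)\big)\oplus\ker\big(M(t)\to M(t-\lambda)\big).$$
The first summands form a constant module. The second form a module whose maps of length at least $\lambda$ vanish. Morphisms preserve both summands. This proves the assertion about kernels, images and cokernels.

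Let $0\to M'\to M\to M''\to0$ be exact, with $M'$ and $M''$ both $\lambda$-stable. Take $s,t\in J_{2\lambda}$ with $t-s\ge2\lambda$, and put $u=s+\lambda$. Suppose that $y\in M(t)$ maps to zero in $M''(s)$. By equality of ranks, it already maps to zero in $M''(u)$. Hence $y|_u\in M'(u)$, and
$$y|_s\in\operatorname{im}(M'(u)\to M'(s))=\operatorname{im}(M'(t)\to M'(s)).$$
The images of the three restriction maps from $t$ to $s$ therefore form a short exact sequence. This proves the rest of (a).

For (b), factor $M(t)\to M(s)$ as $M(t)\to V(t-\lambda)\cong V(s+\lambda)\to M(s)$. The interleaving identities show that the first map is onto and the last is injective. ∎

Finite direct sums do not increase $\lambda$. Passing through a long exact sequence, or a spectral sequence of bounded size, multiplies $\lambda$ by a bounded factor. Provided $J$ is long enough, $\operatorname{st}$ is exact throughout such a computation. In particular, additivity of Euler characteristics and the five lemma apply to stable parts.

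**Lemma 3.** *Suppose that $M(t)\to M(s)$ has the same finite rank $m$ whenever $r<s<t<r'$. Then $\operatorname{colim}_{s\downarrow r}M(s)$ has dimension $m$, and each $M(t)$ with $r<t<r'$ maps onto it.*

*Proof.* For fixed $t$, the kernels of these maps are nested and have codimension $m$, so they coincide. The images of the spaces $M(t)$ in the colimit therefore have dimension $m$. They are nested and exhaust the colimit. ∎

## 3. A common local model

In Sections 3–5, $K$ is definable, $L$ is compact, and $\varepsilon>\delta(K,L)$. The letter $X$ denotes either $K$ or $L$. Taking $t$ large in an interleaving shows that $H^*(L)\cong H^*(K)$.

Choose a cell decomposition adapted to $\{(v,t,y):v\in S,\ y\in K_{v,t}\}$. Let $\Gamma\subset S\times\mathbb R$ be the union of the induced cells that are graphs in the $t$-coordinate. Its fibres $\Gamma_v$ have at most $N$ points, where $N$ is controlled. Lemma 1(b), with $W=\{s\}$ and $W'=[s,t]$, gives
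$$H^*(K_{v,t})\xrightarrow{\ \cong\ }H^*(K_{v,s})\quad\text{if }[s,t]\cap\Gamma_v=\emptyset.\tag{3.1}$$
These groups have controlled dimension.

Next choose a cell decomposition adapted to $\{(v,t):v\in S,\ \operatorname{dist}(t,\Gamma_v)\le3\varepsilon\}$. Over each base cell $\sigma\subset S$, the fibres of this set are unions of intervals $[a_j(v),b_j(v)]$. Here
$$a_1<b_1<\dots<a_m<b_m,\qquad b_j-a_j\le6N\varepsilon,$$
and the functions are continuous with controlled graphs. The number of pairs $(\sigma,j)$ is controlled.

For a continuous function $\varphi$ on $\sigma$, put
$$Y_j(\varphi)=\{v\in\sigma:a_j(v)\le\varphi(v)\},\qquad Y_{m+1}(\varphi)=\emptyset.$$
For a continuous function $\varphi$ on $S$ or on $\sigma$, put
$$E_X(\varphi)=\{(v,y):y\in X,\ v\cdot y\le\varphi(v)\},\qquad\mathcal H_X^q(\varphi)=R^q\pi_*k,$$
where $\pi(v,y)=v$. The map $\pi$ is proper, so this sheaf has stalks $H^q(X_{v,\varphi(v)})$. Wherever $\varphi\le\varphi'$, there is a restriction morphism $\mathcal H_X^q(\varphi')\to\mathcal H_X^q(\varphi)$.

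**Proposition 4.** *Put $\eta=8N\varepsilon$. For each $\sigma$ and $q$ there is a finite list of pairs $1\le i<l\le m+1$, the same for $X=K$ and $X=L$, with the following property. The sheaves*
$$\mathcal M^q(\varphi)=\bigoplus_{(i,l)}\ker\big(k_{Y_i(\varphi)}\to k_{Y_l(\varphi)}\big)$$
*on $\sigma$ admit morphisms*
$$\mathcal H_X^q(\varphi+\eta)\to\mathcal M^q(\varphi),\qquad\mathcal M^q(\varphi+\eta)\to\mathcal H_X^q(\varphi),$$
*which are natural in $\varphi$ and whose composites are restriction morphisms.*

*Proof.* Define
$$\mathcal I(\varphi)=\operatorname{im}\big(\mathcal H_X^q(\varphi+\varepsilon)\to\mathcal H_X^q(\varphi-\varepsilon)\big).$$
This functor is $\varepsilon$-interleaved with $\mathcal H_X^q$. Its stalk at $v$ is $I_v(\varphi(v))$, where
$$I_v(t)=\operatorname{im}\big(H^q(X_{v,t+\varepsilon})\to H^q(X_{v,t-\varepsilon})\big).$$

*Step 1: stalks away from $\Gamma$.* An $\varepsilon$-interleaving in direction $v$ factors the last map as
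$$H^q(X_{v,t+\varepsilon})\to H^q(K_{v,t})\to H^q(X_{v,t-\varepsilon}).$$
If $\operatorname{dist}(t,\Gamma_v)>2\varepsilon$, then (3.1) makes the first arrow onto and the second injective. Thus
$$I_v(t)\cong H^q(K_{v,t})\quad\text{if }\operatorname{dist}(t,\Gamma_v)>2\varepsilon,\tag{3.2}$$
compatibly with restriction between any two such levels. We need no compatibility in $v$.

*Step 2: constancy in the gaps.* The $j$-th *gap* is $[b_j(v),a_{j+1}(v)]$. The gaps numbered $0$ and $m$ are $(-\infty,a_1(v)]$ and $[b_m(v),\infty)$. Every point of a gap has distance at least $3\varepsilon$ from $\Gamma_v$.

Let $\psi$ be continuous with values in the $j$-th gap. Fix $v_0\in\sigma$, and put $c=\psi(v_0)$ and $\theta=\varepsilon/4$. For $v$ near $v_0$ and all real $s$,
$$X_{v_0,c+s-\theta}\subset X_{v,\psi(v)+s}\subset X_{v_0,c+s+\theta}.$$
Near $v_0$, these inclusions give a morphism from the constant sheaf $I_{v_0}(c+\theta)$ to $\mathcal I(\psi)$. On stalks it is the middle arrow of
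$$I_v(\psi(v)+2\theta)\to I_{v_0}(c+\theta)\to I_v(\psi(v))\to I_{v_0}(c-\theta).$$
Both two-step composites are bijective by (3.1) and (3.2). By the sandwich principle, $\mathcal I(\psi)$ is locally constant. Since $\sigma$ is a cell, it is constant.

Let $V_j$ be its space of sections. Restriction identifies the spaces obtained from different choices of $\psi$, by comparing two choices with their minimum. So $V_j$ is identified with $I_v(t)$ throughout the $j$-th gap. We obtain a diagram of finite-dimensional spaces
$$V_m\to V_{m-1}\to\dots\to V_0=0.$$
By (3.2) at a single point $v$, its isomorphism class is the same for $K$ and $L$. Decompose it into interval summands supported on index sets $\{i,\dots,l-1\}$. These summands give the list of pairs in the statement.

*Step 3: comparison with the model.* Let $j(v)$ be the largest $j$ with $a_j(v)\le\varphi(v)$, or $0$ if there is none. The stalk of $\mathcal M^q(\varphi)$ at $v$ is $V_{j(v)}$. For $v$ near a given $v_0$ we have $j(v)\le j(v_0)$. The germ represented by $e\in V_{j(v_0)}$ takes at $v$ the image of $e$ in $V_{j(v)}$.

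Writing $j=j(v)$, define maps on stalks
$$f_v:V_j\to I_v(\varphi(v)),\qquad g_v:I_v(\varphi(v)+7N\varepsilon)\to V_j.$$
The map $f_v$ is restriction from any level of the $j$-th gap that is at least $\varphi(v)$. The map $g_v$ is restriction to level $b_j(v)$, and is zero if $j=0$. It is defined because $b_j\le a_j+6N\varepsilon$.

To see that these are sheaf morphisms, fix $v_0$ and put $j=j(v_0)$.

- Near $v_0$ there is a continuous $\psi\ge\varphi$ with values in the $j$-th gap. The map $f$ sends the germ of $e\in V_j$ to the restriction of the section $e$ of $\mathcal I(\psi)$.
- If $j\ge1$, then $b_j<\varphi+7N\varepsilon$ near $v_0$. A local section of $\mathcal I(\varphi+7N\varepsilon)$ restricts to a locally constant section $e$ of $\mathcal I(b_j)$, and $g$ sends it to the germ of $e$. If $j=0$, the model vanishes near $v_0$.

All these maps are composed of restrictions and the identifications within gaps. Hence they are natural in $\varphi$, and their composites are restrictions. So $\mathcal I$ and $\mathcal M^q$ are $7N\varepsilon$-interleaved. Composing the two interleavings proves the proposition. ∎

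## 4. From half-spaces to convex windows

Put $Q=[-1,1]^d$. A *window family* on a compact interval $J\subset[0,\infty)$ is a family $W(t)=W+tP$, where $W$ is nonempty, compact and convex, and $P$ is $\mathbb B$ or $Q$. Its support functions $h_t(v)=\max_{w\in W(t)}v\cdot w$ satisfy $h_{t+\eta}\ge h_t+\eta$ on $S$.

Call the family *good* if $t\mapsto H_c^*(Y_j(h_t))$ is constant for every $(\sigma,j)$.

**Proposition 5.** *There is a constant $c_d$ with the following property. Put $\lambda=c_d\eta$, and let $W(t)$ be good on an interval of length at least $10\lambda$.*

(a) *The modules $t\mapsto H^q(X\cap W(t))$ are $\lambda$-stable, and the number*
$$\chi^{\rm st}(X\cap W)=\sum_q(-1)^q\dim\operatorname{st}H^q(X\cap W(\cdot))$$
*is the same for $X=K$ and $X=L$.*

(b) *Let $W'(t)\supset W(t)$ be another good family on the same interval, and suppose that all maps $H_c^*(Y_j(h'_t))\to H_c^*(Y_j(h_t))$ are bijective. Then*
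$$\operatorname{st}H^*(X\cap W'(\cdot))\to\operatorname{st}H^*(X\cap W(\cdot))$$
*is bijective.*

*Proof.* By the exact sequences of the pairs $(Y_i,Y_l)$, the modules $H_c^p(\sigma;\mathcal M^q(h_t))$ are constant. By Proposition 4 and Lemma 2(b), the modules
$$H_c^p(\sigma;\mathcal H_X^q(h_t))\tag{4.1}$$
are $2\eta$-stable, and their stable parts have the same dimensions for $K$ and $L$.

Filter $S$ by cell type, as in Lemma 1(a). This computes $H^p(S;\mathcal H_X^q(h_t))$ from direct sums of the modules (4.1), using at most $2^d$ long exact sequences. Then use the Leray spectral sequence
$$H^p(S;\mathcal H_X^q(h_t))\Longrightarrow H^{p+q}(E_X(h_t)).$$
It is natural in $t$ and is supported in $0\le p,q<d$.

Now consider the other projection, $E_X(h_t)\to X$. Its fibre over $y\in W(t)$ is $S$. If $y\notin W(t)$, the complement of the fibre is
$$\{v\in S:v\cdot(y-w)>0\text{ for all }w\in W(t)\}.$$
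This is a nonempty open convex subset of an open hemisphere, so it is homeomorphic to $\mathbb R^{d-1}$. Its $H_c^{d-1}$ maps isomorphically to $H^{d-1}(S)$, and hence the fibre is acyclic.

The only nonzero direct image sheaves are therefore $k_X$ in degree $0$ and $k_{X\cap W(t)}$ in degree $d-1$. The latter is identified as a quotient of the constant sheaf $H^{d-1}(S)$. We obtain an exact sequence, natural in $X$ and in the window:
$$\cdots\to H^p(X)\to H^p(E_X(h_t))\to H^{p-d+1}(X\cap W(t))\to H^{p+1}(X)\to\cdots.\tag{4.2}$$

Recall that $H^*(K)\cong H^*(L)$ is finite-dimensional. The whole computation uses a number of successive operations from Lemma 2(a) that is bounded in terms of $d$. Choose $c_d$ so that every intermediate module is $\lambda$-stable. Additivity of Euler characteristics proves (a).

In (b), restriction is bijective on the stable parts of (4.1), by naturality in Proposition 4. Exactness of $\operatorname{st}$ and the five lemma carry this through the same computation. ∎

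Lemma 1(b) supplies two kinds of good families.

**(G1)** For each $x\in\mathbb R^d$ there is a finite set $F\subset\mathbb R$ of controlled size such that $B(x,t)$ is good on every compact interval in $[0,\infty)\setminus F$. To see this, apply the lemma to the sets
$$\{(t,v)\in\mathbb R\times\sigma:a_j(v)\le v\cdot x+t\}.$$

**(G2)** There is a controlled set $Z\subset\mathbb R^d$ of dimension less than $d$ with the following property. Every window family contained in $\mathbb R^d\setminus Z$ is good, and Proposition 5(b) applies to nested pairs of such families. To see this, apply the lemma to the sets
$$E=\{(x,v)\in\mathbb R^d\times\sigma:a_j(v)\le v\cdot x\},$$
for which $E(W(t))=Y_j(h_t)$. Let $Z$ be the union of all the non-open base cells. A convex set missing $Z$ lies in one open base cell of each decomposition.

The sets $F$ and $Z$ may depend on $\varepsilon$, but their bounds do not.

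## 5. Proof of Theorem A and the corollary

### Uniqueness

Suppose that $\delta(K,L)=0$, and fix $x$. Apply (G1) along a sequence $\varepsilon\to0$. After passing to a subsequence, the boundedly many exceptional points converge in $[-\infty,\infty]$. Choose $r>0$ smaller than all positive limits. Every compact subinterval of $(0,r)$ then misses $F$ for all sufficiently small $\varepsilon$ in the subsequence.

Since $\lambda\to0$, Proposition 5(a) shows that
$$H^q(X\cap B(x,t))\to H^q(X\cap B(x,s))$$
has one finite rank $m_q(X)$ for all $0<s<t<r$. It also gives
$$\sum_q(-1)^qm_q(K)=\sum_q(-1)^qm_q(L).$$
By Lemma 3 and continuity, $m_q(X)=\dim H^q(X\cap\{x\})$. The last equality thus reads $\mathbf 1_K(x)=\mathbf 1_L(x)$. This proves (1).

### The distance estimate

Let $x\in X$ and $r=\min\{\tau,\operatorname{dist}(x,X')\}$, and assume $r>0$. The set $[0,r)\setminus F$ contains a compact interval of length $r/(2|F|+2)$. On it, $X\cap B(x,t)$ is acyclic and $X'\cap B(x,t)$ is empty. Their Euler characteristics differ, so Proposition 5(a) forces $r<20(|F|+1)\lambda$. Letting $\varepsilon\downarrow\delta(K,L)$ proves (3).

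### The volume estimate

A stable Euler characteristic does not by itself show whether a point belongs to $L$. The next lemma uses cohomology in degree $d$ to decide this.

**Lemma 6.** *Let $R=c'_d\lambda$, with $c'_d$ sufficiently large. Suppose that $\Omega=x+3RQ$ misses $Z$. Then, for the family $W(t)=x+tQ$ on $J=[0,R]$,*
$$\chi^{\rm st}(X\cap W)=\mathbf 1_X(x).$$

*Proof.* Here $t_0=2R/5$. If $X$ misses $x+t_0Q$, both sides vanish. Suppose that $X$ meets this cube. It suffices to prove that $x+RQ\subset X$.

Let $D=x+2RQ$. For a union $A$ of faces of $D$, put $A(t)=A+tQ$. A coordinatewise check gives $(A\cap A')(t)=A(t)\cap A'(t)$ for $t\le R$. For $A'\subset A$, define
$$\mathsf h_X^*(A,A')=\operatorname{st}H^*\big(X\cap A(\cdot),X\cap A'(\cdot)\big).$$
The modules for single faces are stable, by (G2) and Proposition 5. Mayer–Vietoris and the sequences of pairs give stability for all these modules, with a loss depending only on $d$.

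For $c'_d$ large, $\mathsf h_X^*$ therefore has Mayer–Vietoris sequences, exact sequences of triples, and excision. By Proposition 5(b), inclusions of nonempty faces induce isomorphisms. The same statements hold with $\Omega$ in place of $X$, and restriction gives a natural map $\mathsf h_\Omega^*\to\mathsf h_X^*$.

Choose faces $D_0\subset\dots\subset D_d=D$ with $\dim D_i=i$. Write $D_i=D_{i-1}\times[0,1]$, with $D_{i-1}$ at level $0$, and put
$$\Lambda_i=(\partial D_{i-1}\times[0,1])\cup(D_{i-1}\times\{1\}).$$
Mayer–Vietoris induction gives $\mathsf h_X^*(A\times[0,1],A\times\{1\})=0$ for every union $A$ of faces of $D_{i-1}$. Taking $A=\partial D_{i-1}$ and $A=D_{i-1}$, excision and exactness give $\mathsf h_X^*(D_i,\Lambda_i)=0$. Hence
$$\mathsf h_X^{i-1}(D_{i-1},\partial D_{i-1})\cong\mathsf h_X^{i-1}(\partial D_i,\Lambda_i)\cong\mathsf h_X^i(D_i,\partial D_i).$$
Iterating gives $\mathsf h_X^0(D_0)\cong\mathsf h_X^d(D,\partial D)$, compatibly with restriction from $\Omega$.

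The constant function $1$ is nonzero in $\mathsf h_X^0(D)\cong\mathsf h_X^0(D_0)$, and it comes from $\Omega$. So $\mathsf h_\Omega^d(D,\partial D)\to\mathsf h_X^d(D,\partial D)$ is nonzero. At level $t_0$ this says that
$$H_c^d(U)\to H_c^d(X\cap U)$$
is nonzero, where $U$ is the interior of $x+(2R-t_0)Q$.

If the open set $U\setminus X$ were nonempty, then $H_c^d(U\setminus X)\to H_c^d(U)$ would be onto, and this restriction would vanish. Thus $X\supset U\supset x+RQ$. ∎

Lemma 6 and Proposition 5(a) give
$$K\triangle L\subset\mathbb B\cap(Z+3RQ).$$
We finish with the standard tube estimate, for a controlled constant $C$:
$$\operatorname{vol}\big(\mathbb B\cap(Z+rQ)\big)\le Cr.\tag{5.1}$$
It is trivial for $r>1$. For $r\le1$, put $Z_0=Z\cap2Q$ and $Z_i=Z_{i-1}+[-r,r]e_i$. These are controlled subsets of $3Q$, and $Z_0$ has volume zero. Every line parallel to $e_i$ meets $Z_{i-1}$ in at most a controlled number $C'$ of intervals and points. By Fubini,
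$$\operatorname{vol}Z_i\le\operatorname{vol}Z_{i-1}+2rC'6^{d-1}.$$
Since $Z_d$ contains $\mathbb B\cap(Z+rQ)$, this proves (5.1).

As $R$ is a controlled multiple of $\varepsilon$, letting $\varepsilon\downarrow\delta(K,L)$ proves (2). All constants used were controlled, so Theorem A is proved. ∎

### The corollary

The inclusions $X_{v,t}\subset X_{w,t+|v-w|}$ give $\delta_v\le\delta_w+2|v-w|$. Thus $\delta_v$ is either infinite everywhere or $2$-Lipschitz.

In the second case $\delta\le2$, because the modules vanish for $t<-1$ and are constant and isomorphic for $t\ge1$. On a cap of radius $\delta/4$ about a maximizing direction, we have $\delta_v\ge\delta/2$. Hence $\int_S\delta_v\,dv\ge c(d)\,\delta^d$. ∎

## 6. Proof of Theorem B

In this section, "controlled" refers to the pair $(K,L)$. Put
$$g(v,t)=\chi(K_{v,t})-\chi(L_{v,t}),\qquad u(v)=\int|g(v,t)|\,dt,\qquad\rho=\sup_v u(v).$$
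We may assume $\chi(K)=\chi(L)$, since otherwise the integral in the theorem is infinite. Then $g=0$ for $|t|>1$.

By (3.1) and the accompanying dimension bound, both sets have a controlled number of bars in each direction. Bottleneck stability [CEH] therefore shows that $u$ is Lipschitz and bounded, with controlled constants. The cap argument above gives $\rho\le C\|g\|_{L^1}^{1/d}$.

Take a cell decomposition adapted to both sets $\{(v,t,y):v\in S,\ y\in X_{v,t}\}$. The function $g$ is constant on the induced cells of $S\times\mathbb R$. It is right-continuous in $t$, by continuity of cohomology. Hence
$$g=\sum_i n_i\,\mathbf 1\{v\in\sigma_i,\ a_i(v)\le t<b_i(v)\},$$
with a controlled number of disjoint controlled bands and nonzero integers $n_i$. In particular, $b_i-a_i\le\rho$.

Fix $x$ and put
$$A_i(t)=\{v\in\sigma_i:a_i(v)\le v\cdot x+t\},\qquad B_i(t)=\{v\in\sigma_i:b_i(v)\le v\cdot x+t\}.$$
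For $t\ge0$, compute the Euler characteristic of $E_X(v\cdot x+t)$ through its two projections, as in (4.2). Subtracting the results for $K$ and $L$ gives
$$(-1)^{d-1}\big[\chi(K\cap B(x,t))-\chi(L\cap B(x,t))\big]=\sum_i n_i\big[\chi_c(A_i(t))-\chi_c(B_i(t))\big].\tag{6.1}$$
There are closed inclusions
$$B_i(t)\subset A_i(t)\subset B_i(t+\rho)\subset A_i(t+\rho).$$
Suppose that all the modules $H_c^*(A_i(\cdot))$ and $H_c^*(B_i(\cdot))$ are constant on $[t,t+\rho]$. Then the sandwich principle makes every term on the right of (6.1) vanish.

Construct $F$ and $Z$ as in (G1) and (G2), now using all the functions $a_i$ and $b_i$. If $B(x,\rho)$ misses $Z$, then (6.1) at $t=0$ gives $\mathbf 1_K(x)=\mathbf 1_L(x)$. By (5.1), $\operatorname{vol}(K\triangle L)\le C\rho$.

For every $x$, the left side of (6.1) vanishes whenever $[t,t+\rho]$ misses $F$. The distance estimate now follows as in Section 5. ∎

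## 7. Proof of Theorem C

After rescaling, assume $K,L\subset\frac12\mathbb B$.

### The estimates

By Nash's theorem [Na], $K$ is diffeomorphic to a compact semialgebraic smooth manifold $K_0\subset\mathbb R^m$. If $K$ has boundary, apply the theorem to its double, and approximate a regular defining function of one half by a polynomial.

Extend the diffeomorphism to a smooth map $\Phi:\mathbb R^m\to\mathbb R^d$. Extend its inverse to a compactly supported smooth map $\Psi:\mathbb R^d\to\mathbb R^m$. By Jackson approximation, there are polynomial maps $P_n$ of degree at most $n$ whose $C^2$ distance $\gamma_n$ from $\Phi$, on a box containing the image of $\Psi$, is $O(n^{-r})$ for every $r$.

The maps $\mathrm{id}+(P_n-\Phi)\circ\Psi$ converge to the identity in $C^2$. For large $n$ they are diffeomorphisms that move points by at most $\gamma_n$ and carry $K$ onto $K_n=P_n(K_0)$. It follows that:

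- $K_n$ is semialgebraic of complexity $n^{O(1)}$;
- $\delta(K,K_n)\le\gamma_n$;
- the reach of $K_n$ is bounded below by a positive constant [Fe, 4.19].

Apply Theorem A to the pairs $(K_n,K)$ and $(K_n,L)$. By the triangle inequality, the left sides of (2) and (3) for $(K,L)$ are at most
$$Cn^{A'}\big(\delta(K,L)+\gamma_n\big),$$
where $C$ and $A'$ depend only on $K$.

For small $\delta>0$, take $n=\lceil\delta^{-\kappa/A'}\rceil$. This gives the bound $O(\delta^{1-\kappa})$. For $\delta$ bounded below, the bound is trivial. If $\delta=0$, let $n\to\infty$. Then both left sides vanish, and in particular $K\subset L$.

### Uniqueness

Assume $\delta(K,L)=0$, so that $K\subset L$. We show that this inclusion induces cohomology isomorphisms on all sublevel sets.

We use ordinary Morse theory with boundary [GM]. For $v$ in an open dense set $S'\subset S$, the height function is Morse on $K$ and on $\partial K$, and no critical point of the former lies on $\partial K$. Moreover, all critical values are distinct and vary continuously with $v$. Passing a critical point $p$ attaches one cell if $p$ is interior, or if $p\in\partial K$ and the height increases into $K$. Otherwise it changes nothing. In the first two cases there is a constant $C$ such that
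$$v\cdot(y-p)\ge-C|y-p|^2\quad\text{for all }y\in K.\tag{7.1}$$

For $v\in S'$, the restriction maps between distinct noncritical levels have the same ranks for $K$ and $L$, because $\delta=0$. By Lemma 3 and continuity, both modules are constant from each critical value up to, but excluding, the next. They are also constant on the two outer intervals, and their dimensions agree.

Fix $v_0\in S'$ and a critical point $p$ of height $c_0$. Choose $\theta>0$ so that $c_0$ is the only critical value in $[c_0-2\theta,c_0+2\theta]$. Put
$$X^\pm=X_{v_0,c_0\pm\theta},\qquad G_X=H^*(X^+,X^-).$$
By the exact sequence of the pair, $G_K$ and $G_L$ have equal dimensions in each degree. Their total dimension is $0$ or $1$.

**Claim.** *The restriction $G_L\to G_K$ is bijective.*

We may assume that both spaces are one-dimensional, concentrated in degree $q$. Let $c(v)$ be the continuation of the critical value $c_0$. For $v$ near $v_0$ and $|t-c_0|\le\theta/2$, we have
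$$X^-\subset X_{v,t}\subset X^+.\tag{7.2}$$
The first inclusion is a cohomology isomorphism if $t<c(v)$, and the second is one if $t\ge c(v)$. For the first, apply the sandwich principle to
$$X_{v,c_0-3\theta/2}\subset X^-\subset X_{v,c_0-\theta/2}\subset X_{v_0,c_0-\theta/4},$$
and use constancy up to level $t$. The second is symmetric.

By (7.1), for small $r$ the ball $W'=B(p-rv_0,r)$ meets $K$ only at $p$. For small $s>0$, put
$$W_s=W'\cap\{v_0\cdot y\le c_0-s\},\qquad O_s=W'\setminus W_s.$$
Let $h'$ and $h$ be the support functions of $W'$ and $W_s$. They agree outside a cap about $v_0$ that shrinks as $s\to0$. For small $s$, both are within $\theta/2$ of $c_0$ on that cap.

We compute $H^n(E_X(h'),E_X(h))$ in two ways. First project to $S$. The relative cohomology of the fibres vanishes off the locally closed subset
$$T=\{v:h(v)<c(v)\le h'(v)\}$$
of the cap. On $T$, the inclusions of pairs
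$$(X_{v,h'(v)},X_{v,h(v)})\supset(X_{v,h'(v)},X^-)\subset(X^+,X^-)$$
are cohomology isomorphisms, by (7.2). They identify the relative direct image sheaf with the constant sheaf $G_X$.

Next project to $X$. By the fibre calculation for (4.2), the relative direct image is $k_{X\cap O_s}$ in degree $d-1$. Therefore
$$H_c^{n-q}(T)\otimes G_X\cong H_c^{n-d+1}(X\cap O_s),\tag{7.3}$$
naturally for the inclusion $K\subset L$.

Since $K\cap O_s=\{p\}$, equation (7.3) for $X=K$ shows that $H_c^{d-1-q}(T)$ is one-dimensional. For $X=L$ it then shows that $H_c^0(L\cap O_s)$ is one-dimensional. Thus $L\cap O_s$ has exactly one nonempty compact open subset.

If $s'<s$, then $L\cap O_{s'}$ is open in $L\cap O_s$. So this compact open subset is independent of $s$. The sets $O_s$ shrink to $p$, and hence the subset is $\{p\}$. Consequently $H_c^0(L\cap O_s)\to H^0(\{p\})$ is bijective. By (7.3), the claim follows.

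The five lemma, applied successively at the critical values, now gives
$$H^*(L_{v,t})\xrightarrow{\ \cong\ }H^*(K_{v,t})\tag{7.4}$$
for all $v\in S'$ and all $t$. For an arbitrary $v$, choose $v_i\in S'$ with $|v_i-v|\le2^{-i-2}$. The sets $X_{v_i,t+2^{-i}}$ decrease to $X_{v,t}$, so continuity extends (7.4) to every direction.

By Leray, $H^*(E_L(\varphi))\to H^*(E_K(\varphi))$ is bijective for every $\varphi$. So is $H^*(L)\to H^*(K)$, by (7.4) with $t$ large. Apply (4.2) with the window $\{x\}$. The five lemma gives $H^*(L\cap\{x\})\cong H^*(K\cap\{x\})$ for every $x$. Hence $K=L$. ∎

## 8. Sharpness

**The exponents.** Let $K=[-c,c]^d$ with $c=1/(2\sqrt d)$. For small $\theta>0$, let $L_\theta$ be the convex hull of $K$ and the point $(c+\theta)e_d$. Both sets are $\tau$-regular for every $\tau$. Their Hausdorff distance is $\theta$, and
$$\operatorname{vol}(K\triangle L_\theta)=(2c)^{d-1}\theta/d.$$

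A convex body has a single bar in each direction, born at its minimum height. The two support functions differ by at most $\theta$. They differ only where $\theta v_d>c\sum_{i<d}|v_i|$, a set of directions of measure $O(\theta^{d-1})$. Thus $\delta(K,L_\theta)=\theta$, while the distance of [TMB] and the $L^1$ distance between the ECTs are $O(\theta^d)$. The exponents in Theorem A, the corollary and Theorem B cannot be increased, even for this fixed $K$.

**The constant must depend on $K$.** Take all the cubes $4z/n+[0,1/n]^d$, with $z\in\mathbb Z^d$, that lie in $\frac12\mathbb B$. Let $K$ be their union, and let $L=K+2e_1/n$. Then $\delta(K,L)\le2/n$. The two sets are disjoint, and their volumes stay bounded below as $n\to\infty$.

**Regularity is needed in (3).** This is so even for polyhedra of bounded complexity. Let $\Sigma=\partial[-1,1]^3$, $a=-e_3$ and $b=e_3$. Let $T_\theta$ be the boundary of the square $[0,\theta]^2$. Put
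$$K_\theta=\Sigma\cup[a,b]\cup\big(T_\theta\times[-1+\theta,1-\theta]\big),\qquad L_\theta=\Sigma\cup\big(K_\theta\cap\{|y_3|\ge1-\theta\}\big).$$
Their Hausdorff distance is at least $1-\theta$.

Let $f$ be the identity on $\Sigma$. On the rest of $K_\theta$, let $f(y)=ze_3$, where $z$ is the nearest point of $[-1,1]$ to $y_3/(1-\theta)$. This map is continuous and moves points by at most $2\theta$.

Filter both sets by $v\cdot f$. Each then has the bars of $\Sigma$, together with two infinite bars in degree one, born at $v\cdot a$ and $v\cdot b$. For $L_\theta$ these are the two small loops. For $K_\theta$, the meridian of the tube is born at the smaller height and a longitudinal loop at the larger. Hence $\delta(K_\theta,L_\theta)\le4\theta$. After rescaling into $\mathbb B$, this rules out any Hausdorff estimate that is uniform over definable families and has no regularity hypothesis.
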